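\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ov}{\overline}

\begin{document}

\title{A short proof of the stability theorem for quasilinear parabolic equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a bounded cylinder $Q=\Omega\times(0,T)$ we consider the Cauchy--Dirichlet problem for
\[
u_t-\dv A(x,t,\nabla u)=\mu ,
\]
where the operator is modelled on the $p$-Laplacian and $\mu=f-\dv g+h_t+\mu_s$ is a bounded measure. We give a short proof of the \textit{stability theorem} of Bidaut-V\'eron and Nguyen for renormalized solutions, under fewer assumptions. The possible loss of compactness of the truncations $T_k(u_n-h_n)$ is described by one measure, and two elementary inequalities rule it out. The first version of the theorem also asserted the strong convergence of $T_k(u_n)$, a clause absent from the published version. We prove this clause when the $h_n$ are uniformly bounded, and show that it is false in general.
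\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^N$ is a bounded domain, $T>0$, $Q=\Omega\times(0,T)$, and $\M_b(Q)$ is the space of bounded Radon measures on $Q$. Given $\mu\in\M_b(Q)$ and $u_0\in L^1(\Omega)$, we study
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
u_t-\dv A(x,t,\nabla u)=\mu&\text{in }Q,\\
u=0&\text{on }\partial\Omega\times(0,T),\\
u(0)=u_0&\text{in }\Omega.
\end{array}\right.
\end{equation}
The Carath\'eodory field $A:Q\times\R^N\to\R^N$ satisfies, for a.e.\ $(x,t)$ and all $\xi\neq\zeta$,
\begin{gather}
A(x,t,\xi)\cdot\xi\ge c_1|\xi|^p,\qquad |A(x,t,\xi)|\le a(x,t)+c_2|\xi|^{p-1},\label{A1}\\
(A(x,t,\xi)-A(x,t,\zeta))\cdot(\xi-\zeta)>0,\label{A2}
\end{gather}
with $c_1,c_2>0$ and $a\in L^{p'}(Q)$. As in \cite{BVN13,BVN15}, we assume
\begin{equation}\label{range}
p>2-\frac1{N+1},\qquad\text{that is,}\qquad m_c:=p-\frac N{N+1}>1 .
\end{equation}

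We begin with the stationary problem. Distributional solutions were constructed in \cite{BoGa}. Dal Maso, Murat, Orsina and Prignet \cite{DMOP} defined renormalized solutions for every bounded measure, and derived their stability from the strong convergence of the truncations. Malusa \cite{Ma} later gave a proof of stability which does not need this convergence.

For the evolution problem, distributional solutions and their basic estimates come from \cite{BoGa,BDGO}. Integrable data are treated by truncation methods in \cite{BlMu,Po,BMR}. General measures require the parabolic capacity of \cite{DPP}. Put
\[
X=L^p(0,T;W_0^{1,p}(\Omega)),\qquad X'=L^{p'}(0,T;W^{-1,p'}(\Omega)),\qquad \|z\|_X=\|\nabla z\|_{L^p(Q)}.
\]
The capacity of a Borel set $E\subset Q$ is the infimum of $\|z\|_X+\|z_t\|_{X'}$ over the functions $z\ge0$ such that $z\geq1$ a.e.\ in an open set containing $E$. Let $\M_s(Q)$ be the set of bounded measures carried by a set of zero capacity. A superscript $+$ on a space denotes its positive cone. By \cite{DPP}, each $\mu\in\M_b(Q)$ splits uniquely as
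\begin{equation}\label{split}
\mu=\mu_0+\mu_s^+-\mu_s^-,
\end{equation}
where $\mu_0$ vanishes on sets of zero capacity and $\mu_s^\pm$ are the positive and negative parts of some $\mu_s\in\M_s(Q)$. Moreover $\mu_0$ has a (non-unique) \textit{decomposition} $(f,g,h)$:
\[
\mu_0=f-\dv g+h_t,\qquad f\in L^1(Q),\quad g\in L^{p'}(Q)^N,\quad h\in X .
\]

Renormalized solutions were obtained in \cite{DPP} when $\mu_s=0$, and by Petitta \cite{Pe} for every $\mu$, through a particular approximation of the data. The stability of sequences of renormalized solutions is due to Bidaut-V\'eron and Nguyen \cite{BVN13,BVN15}; see also \cite{AbAz} for varying operators. Petitta and Porretta \cite{PePo} found a short route to existence for nonnegative data, with another notion of solution. It uses mollified data and bypasses the strong convergence of the truncations, so it does not give the stability theorem.

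\section{Main results}

Let $T_k(r)=\max\{-k,\min\{r,k\}\}$. Narrow convergence of measures means convergence against all bounded continuous functions on $Q$. Our purpose is a short proof of the following theorem.

\begin{theorem}\label{sta}
Assume \eqref{A1}--\eqref{range}. Let $u_0\in L^1(\Omega)$, let $\mu\in\M_b(Q)$ be split as in \eqref{split}, and let $(f,g,h)$ be a decomposition of $\mu_0$. Consider $u_{0,n}\in L^1(\Omega)$ and
\[
\mu_n=f_n-\dv g_n+(h_n)_t+\rho_n-\eta_n\in\M_b(Q),
\]
where $\rho_n,\eta_n\in\M_b^+(Q)$ have the form
\[
\rho_n=\rho_n^1-\dv\rho_n^2+\rho_{n,s},\qquad \eta_n=\eta_n^1-\dv\eta_n^2+\eta_{n,s},
\]
with $\rho_n^1,\eta_n^1\in L^1(Q)$, $\rho_n^2,\eta_n^2\in L^{p'}(Q)^N$ and $\rho_{n,s},\eta_{n,s}\in\M_s^+(Q)$. Suppose that
\begin{gather*}
u_{0,n}\to u_0\text{ in }L^1(\Omega),\qquad f_n\rightharpoonup f\text{ weakly in }L^1(Q),\qquad g_n\to g\text{ in }L^{p'}(Q)^N,\\
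h_n\to h\text{ in }X,\qquad \rho_n\to\mu_s^+\ \text{ and }\ \eta_n\to\mu_s^-\text{ narrowly}.
\end{gather*}
Let $u_n$ be a renormalized solution of \eqref{P} with data $(\mu_n,u_{0,n})$, relative to the decomposition $(f_n+\rho_n^1-\eta_n^1,\,g_n+\rho_n^2-\eta_n^2,\,h_n)$ of $\mu_{n,0}$, and put $v_n=u_n-h_n$.

Then there is a renormalized solution $u$ of \eqref{P}, relative to $(f,g,h)$, such that, along a subsequence and with $v=u-h$:
\begin{itemize}
\item[(i)] $u_n\to u$, $v_n\to v$, $\nabla u_n\to\nabla u$ and $\nabla v_n\to\nabla v$ a.e.\ in $Q$;
\item[(ii)] $T_k(v_n)\to T_k(v)$ strongly in $X$ for every $k>0$;
\item[(iii)] if $\{h_n\}$ is bounded in $L^\infty(Q)$, then also $T_k(u_n)\to T_k(u)$ strongly in $X$ for every $k>0$.
\end{itemize}
\end{theorem}

This contains the published result \cite[Theorem 1.1]{BVN15}. There, $|\mu_n|(Q)$ and the norms of $\rho_n^1,\rho_n^2,\eta_n^1,\eta_n^2$ are also assumed to be bounded, which we do not need.

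The first version \cite[Theorem 2.1]{BVN13} states in addition the conclusion of (iii) with no bound on $h_n$ in $L^\infty(Q)$. That clause does not appear in \cite{BVN15}. It is the only part of the first version which we do not prove, and the reason is that it is false.

\begin{proposition}\label{ex}
Let $p=2$ and $A(x,t,\xi)=\xi$. There are $u_n,f_n,g_n,h_n$ of class $C_c^\infty(Q)$ which satisfy the assumptions of Theorem \ref{sta} with $u_{0,n},\rho_n,\eta_n$ and all the limit data equal to zero, such that $|\mu_n|(Q)\le9$, $u_n\to0$ a.e., and
\[
\liminf_{n\to\infty}\int_Q|\nabla T_k(u_n)|^2\ge\frac k8\qquad\text{for every }k>0.
\]
\end{proposition}

The proof in \cite{BVN13,BVN15}, following \cite{DMOP,Pe}, splits the energy of $T_k(v_n)$ by a double capacitary cut-off, which is then carried through all the estimates. Its main estimate combines two Steklov averages, the Landes approximation and the test function of \cite{Po}, and involves ten successive limits.

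We let $n\to\infty$ first, and localize afterwards. The energy lost in the limit is a measure $D_k$ on $\ov Q$, and we prove two independent inequalities:
\[
D_k\le 4k|\mu_s|,\qquad D_k(K)\le4k\min\{\mu_s^+(K),\mu_s^-(K)\}\quad\text{for compact $K$ of zero capacity}.
\]
Since $\mu_s^+$ and $\mu_s^-$ are mutually singular, no energy is lost. The first inequality uses no capacity, and the second no regularization in time. The double cut-off, the Steklov averages, the estimates on the strips $\{m\le|v_n|<m+k\}$ and the quasi-continuous representatives are no longer needed.

Several ingredients are borrowed. The test functions of Lemmas \ref{tail} and \ref{near}, and the cut-off argument of Lemma \ref{concl}, come from \cite{DMOP,Pe,BVN13}. The test function of Lemma \ref{far} is the one used for integrable data in \cite{BMR}, based on \cite{La}. Defect measures are a classical device \cite{Li}, and weak limits of the measures produced by truncation are used in \cite{Ma,PePo}. Apart from textbook analysis, the only result we quote without proof is the embedding \eqref{trace}, which is needed to state the definition of a solution.

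Sections \ref{cap} and \ref{ren} contain the preliminaries, Section \ref{cv} the proof of Theorem \ref{sta}, and Section \ref{cex} the counterexample.

\section{Measures and sets of zero capacity}\label{cap}

We write $C^1(\ov Q)$ for the restrictions to $\ov Q$ of functions in $C^1(\R^{N+1})$, and extend measures on $Q$ by zero to $\ov Q$. Every $w\in X\cap L^\infty(Q)$ is the limit, in $X$ and a.e., of a uniformly bounded sequence in $C_c^\infty(Q)$. Hence, for $F=F^1-\dv F^2$ with $F^1\in L^1(Q)$ and $F^2\in L^{p'}(Q)^N$, the number
\[
\langle F,w\rangle=\int_Q(F^1w+F^2\cdot\nabla w)
\]
depends only on $w$ and the distribution $F\in X'+L^1(Q)$. The next lemma is a form of \cite[Lemma 5]{Pe}.

\begin{lemma}\label{cut}
Let $K\subset Q$ be compact, of zero capacity. There are $\psi_j\in C_c^\infty(Q)$ with $0\le\psi_j\le1$ and
\[
\psi_j\to\chi_K\text{ everywhere},\qquad\psi_j\to0\text{ in }X,\qquad(\psi_j)_t\to0\text{ in }X'+L^1(Q).
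\]
In particular $K$ is Lebesgue negligible, and $\psi_j\to0$ a.e.
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(Q)$ equal to $1$ near $K$ and supported in the open $1/j$-neighbourhood of $K$. There are functions $z$ with $z\ge1$ near $K$ and $\|z\|_X+\|z_t\|_{X'}$ arbitrarily small. Mollifying $\zeta z$, we get $w\in C_c^\infty(Q)$, supported in the same neighbourhood, such that $w\ge1$ on $K$ and
\[
w_t=F^1-\dv F^2,\qquad\|w\|_X+\|F^1\|_{L^1}+\|F^2\|_{L^{p'}}\le1/j .
\]
Fix a smooth $\Theta:\R\to[0,1]$ with $\Theta(0)=0$ and $\Theta=1$ on $[1,\infty)$. Then $\psi_j=\Theta(w)$ has the required properties, because
\[
(\psi_j)_t=\Theta'(w)F^1+\Theta''(w)F^2\cdot\nabla w-\dv(\Theta'(w)F^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{pos}
Let $\rho=\rho_0+\rho_s\in\M_b^+(Q)$, with $\rho_0\in X'+L^1(Q)$ and $\rho_s\in\M_s^+(Q)$. Then $0\le\rho_0\le\rho$, and
\[
\langle\rho_0,w\rangle\le\int\phi\,d\rho_0\qquad\text{if }w\in X\cap L^\infty(Q),\ \phi\in C^1(\ov Q)\text{ and }\max\{w,0\}\le\phi\text{ a.e.}
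\]
\end{lemma}

\begin{proof}
Let $E$ be a set of zero capacity carrying $\rho_s$. For compact $K\subset E$, Lemma \ref{cut} gives $\rho_0(K)=\lim\langle\rho_0,\psi_j\rangle=0$. By regularity, $\rho_0$ is the restriction of $\rho$ to $Q\setminus E$.

Now approximate $w$ by $w_j\in C_c^\infty(Q)$ as above. The functions $\tilde w_j=\min\{w_j,\phi\}$ are Lipschitz with compact support, so $\langle\rho_0,\tilde w_j\rangle=\int\tilde w_j\,d\rho_0\le\int\phi\,d\rho_0$. They are uniformly bounded and tend to $w$ a.e.\ and weakly in $X$, which gives the inequality.
\end{proof}

\section{Renormalized solutions}\label{ren}

\subsection{Notation and definition}

Let $\Lambda$ be the set of Lipschitz functions $\theta:\R\to\R$ which are constant near $+\infty$ and near $-\infty$, and let $\Lambda_c$ consist of those with compact support. We put
\[
\ov\theta(r)=\int_0^r\theta(s)\,ds,\qquad H_m(r)=\min\{1,(2-|r|/m)^+\}.
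\]
By \cite[Theorem 1.1]{Po},
\begin{equation}\label{trace}
Y:=\{\varphi\in X\cap L^\infty(Q):\varphi_t\in X'+L^1(Q)\}\subset C([0,T];L^1(\Omega)).
\end{equation}
The space $Y$ is stable under multiplication by $C^1(\ov Q)$. The following is the definition used in \cite{BVN13}, written with $\theta=S'$.

\begin{definition}\label{def}
A function $u$ is a \textit{renormalized solution} of \eqref{P}, relative to a decomposition $(f,g,h)$ of $\mu_0$, if $v=u-h$ satisfies the next three conditions. First,
\begin{equation}\label{R0}
v\in L^\infty(0,T;L^1(\Omega))\cap L^q(0,T;W_0^{1,q}(\Omega))\ \ (1\le q<m_c),\qquad T_k(v)\in X\ \ (k>0).
\end{equation}
Second, for all $\theta\in\Lambda_c$ and all $\varphi\in Y$ with $\varphi(T)=0$,
\begin{equation}\label{R1}
-\int_\Omega\ov\theta(u_0)\varphi(0)-\langle\varphi_t,\ov\theta(v)\rangle+\int_Q(A(x,t,\nabla u)-g)\cdot\nabla(\theta(v)\varphi)=\int_Qf\theta(v)\varphi .
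\end{equation}
Third, for all $\phi\in C(\ov Q)$,
\begin{equation}\label{R2}
\lim_{m\to\infty}\frac1m\int_{\{m\le\pm v<2m\}}\phi\,A(x,t,\nabla u)\cdot\nabla v=\int\phi\,d\mu_s^\pm .
\end{equation}
\end{definition}

\begin{remark}\label{rem}
By \eqref{A1} and Young's inequality, \eqref{R2} implies $\int_{\{m\le|v|<2m\}}|\nabla v|^p=O(m)$. Whenever this bound holds, $\nabla H_m(v)\to0$ in $L^p(Q)^N$. Also, by H\"older's inequality, subtracting a fixed field of $L^{p'}(Q)^N$ from $A(x,t,\nabla u)$ then changes the expression in \eqref{R2} only by $O(m^{-1/p'})$.
\end{remark}

\subsection{The Landes approximation}

Let $k>0$ and $T_k(v)\in X$. Choose $z_\nu\in C_c^\infty(\Omega)$ with $|z_\nu|\le k$, converging to $T_k(u_0)$ in $L^1(\Omega)$ so slowly that $\nu^{-1}\|\nabla z_\nu\|_{L^p}^p\to0$ as $\nu\to\infty$. Following \cite{La}, set
\[
y_\nu(t)=e^{-\nu t}z_\nu+\nu\int_0^te^{-\nu(t-s)}T_k(v(s))\,ds .
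\]
The first term tends to $0$ in $X$, and the second is a convolution with an approximate identity. Thus $y_\nu\in Y$, and
\begin{equation}\label{landes}
|y_\nu|\le k,\qquad(y_\nu)_t=\nu(T_k(v)-y_\nu),\qquad y_\nu\to T_k(v)\text{ in }X,\qquad y_\nu(0)\to T_k(u_0)\text{ in }L^1(\Omega).
\end{equation}

\subsection{First properties}

We shall need test functions which do not vanish on the lateral boundary. They can be obtained from the definition itself.

\begin{lemma}\label{lat}
If $u$ is a renormalized solution, $\theta\in\Lambda_c$ and $\theta(0)=0$, then \eqref{R1} also holds for every $\varphi\in C^1(\ov Q)$ with $\varphi(T)=0$.
\end{lemma}

\begin{proof}
Suppose first that $\theta=0$ on $[-\varepsilon,\varepsilon]$. Take $\beta\in\Lambda_c$ supported in $[-\varepsilon,\varepsilon]$ with $\ov\beta(\pm\varepsilon)=1$, and put $z=\ov\beta(v)$. Equation \eqref{R1} for $\beta$ shows that $z\in Y$, that $z(0)=\ov\beta(u_0)$, and that
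\[
\langle z_t,w\rangle=\int_Qf\beta(v)w-\int_Q(A(x,t,\nabla u)-g)\cdot\nabla(\beta(v)w),\qquad w\in X\cap L^\infty(Q).
\]
Since $\beta\ov\theta=0$, we get $\langle z_t,\varphi\ov\theta(v)\rangle=0$. Since also $\ov\beta\theta=\theta$ and $\ov\beta\,\ov\theta=\ov\theta$, equation \eqref{R1} for the admissible pair $(\theta,\varphi z)$ is exactly \eqref{R1} for $(\theta,\varphi)$.

In general, apply this to $\theta_\varepsilon(r)=\theta(r-T_\varepsilon(r))$ and let $\varepsilon\to0$. The supports of the $\theta_\varepsilon$ stay bounded, $\theta_\varepsilon\to\theta$ uniformly, and $\theta_\varepsilon(v)\rightharpoonup\theta(v)$ in $X$, so every term converges.
\end{proof}

From here to the end of Section \ref{cv}, the assumptions of Theorem \ref{sta} are in force. They imply that $\|f_n\|_{L^1}$, $\rho_n(Q)$ and $\eta_n(Q)$ are bounded. After an extraction, $g_n,h_n,\nabla h_n$ converge a.e., and $|g_n|^{p'}+|\nabla h_n|^p$ is dominated by a fixed integrable function. Omitting the variables $(x,t)$, we put
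\[
B_n(\xi)=A(\xi+\nabla h_n)-g_n,\qquad B(\xi)=A(\xi+\nabla h)-g,\qquad b_n=B_n(\nabla v_n),\qquad e_n=b_n\cdot\nabla v_n .
\]
By \eqref{A1} and Young's inequality, there are $c,C>0$ and $0\le\Gamma\in L^1(Q)$, independent of $n$, with
\begin{equation}\label{B}
B_n(\xi)\cdot\xi\ge c|\xi|^p-\Gamma,\qquad|B_n(\xi)|^{p'}\le C|\xi|^p+\Gamma,\qquad\text{and so}\quad|e_n|\le e_n+2\Gamma .
\end{equation}

For $(\theta,\varphi)$ in $\Lambda_c\times Y$ or in $\Lambda\times C^1(\ov Q)$, define
\begin{align*}
L_n(\theta,\varphi)&=-\int_\Omega\ov\theta(u_{0,n})\varphi(0)-\langle\varphi_t,\ov\theta(v_n)\rangle+\int_Q\theta(v_n)(b_n\cdot\nabla\varphi-f_n\varphi),\\
R_n(\theta,\varphi)&=L_n(\theta,\varphi)+\int_Q\varphi\,b_n\cdot\nabla\theta(v_n).
\end{align*}
The bracket is an ordinary integral when $\varphi_t$ is bounded, and $b_n\in L^1(Q)^N$ because $p-1<m_c$. Write $\rho_{n,0}=\rho_n^1-\dv\rho_n^2$ and $\eta_{n,0}=\eta_n^1-\dv\eta_n^2$. Equation \eqref{R1} for $u_n$ reads
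\begin{equation}\label{eq}
R_n(\theta,\varphi)=\langle\rho_{n,0}-\eta_{n,0},\theta(v_n)\varphi\rangle .
\end{equation}
It holds for the pairs of Definition \ref{def} and of Lemma \ref{lat}. Its right-hand side will always be estimated by Lemma \ref{pos}.

\begin{lemma}\label{mono}
In the sense of distributions in $Q$,
\begin{equation}\label{dist}
(v_n)_t-\dv b_n=f_n+\rho_n-\eta_n .
\end{equation}
If $\theta\in\Lambda$ is nondecreasing, $\theta(0)=0$ and $0\le\phi\in C^1(\ov Q)$, then
\begin{equation}\label{ineq}
R_n(\theta,\phi)\le\theta(+\infty)\int\phi\,d\rho_n+|\theta(-\infty)|\int\phi\,d\eta_n .
\end{equation}
\end{lemma}

\begin{proof}
The singular part of $\mu_n$ is $\mu_{n,s}=\rho_{n,s}-\eta_{n,s}$, so $\mu_{n,s}^+\le\rho_{n,s}$ and $\mu_{n,s}^-\le\eta_{n,s}$. For any $\theta\in\Lambda$ and $\phi\in C^1(\ov Q)$, dominated convergence, \eqref{R2} for $u_n$ and Remark \ref{rem} give
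\[
R_n(\theta,\phi)=\lim_{m\to\infty}R_n(H_m\theta,\phi)+\theta(+\infty)\int\phi\,d\mu_{n,s}^+-\theta(-\infty)\int\phi\,d\mu_{n,s}^- .
\]
If $\theta=1$ and $\phi\in C_c^\infty(Q)$, the limit equals $\langle\rho_{n,0}-\eta_{n,0},\phi\rangle$ by \eqref{eq} and Remark \ref{rem}. This is \eqref{dist}.

If $\theta,\phi$ are as in \eqref{ineq} and $\phi(T)=0$, then \eqref{eq} gives
\[
R_n(H_m\theta,\phi)\le\theta(+\infty)\int\phi\,d\rho_{n,0}+|\theta(-\infty)|\int\phi\,d\eta_{n,0},
\]
and \eqref{ineq} follows. To remove the condition $\phi(T)=0$, replace $\phi$ by $\tau_i\phi$, where $\tau_i(t)=1-(t/T)^i$. The only term containing $\tau_i'$ is $-\int_Q\tau_i'\phi\,\ov\theta(v_n)\ge0$. We discard it and let $i\to\infty$.
\end{proof}

The compactness of $\{v_n\}$ follows by the usual arguments of \cite{BoGa,BDGO,Si}.

\begin{proposition}\label{comp}
There is $C$, independent of $n$ and $k$, such that
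\begin{equation}\label{energy}
\int_Q|\nabla T_k(v_n)|^p\le Ck\qquad(k\ge1).
\end{equation}
There are $v$ satisfying \eqref{R0} and $b\in L^1(Q)^N$ such that, along a subsequence:
\begin{itemize}
\item[(i)] $v_n\to v$ in $L^1(Q)$ and a.e., and $T_k(v_n)\rightharpoonup T_k(v)$ in $X$ for all $k>0$;
\item[(ii)] $b_n\rightharpoonup b$ in $L^1(Q)^N$, and $\theta(v_n)b_n\rightharpoonup\theta(v)b$ in $L^{p'}(Q)^N$ for all $\theta\in\Lambda_c$;
\item[(iii)] $L_n(\theta,\varphi)\to L(\theta,\varphi)$ on $\Lambda_c\times Y$ and on $\Lambda\times C^1(\ov Q)$, where $L$ is defined like $L_n$, with $u_0,v,b,f$.
\end{itemize}
\end{proposition}

\begin{proof}
With $\theta=T_k$ and $\phi=\phi(t)\in[0,1]$, inequality \eqref{ineq} gives
\[
-\int_Q\phi_t\,\ov{T_k}(v_n)+\int_{\{|v_n|<k\}}\phi\,e_n\le Ck .
\]
In view of \eqref{B}, the choice $\phi=1$ yields \eqref{energy}. Taking $k=1$ and letting $\phi$ approximate $\chi_{[0,t]}$, we see that $\{v_n\}$ is bounded in $L^\infty(0,T;L^1(\Omega))$. By the Gagliardo--Nirenberg inequality,
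\[
\int_Q|T_k(v_n)|^{p(N+1)/N}\le C\|v_n\|_{L^\infty(0,T;L^1(\Omega))}^{p/N}\int_Q|\nabla T_k(v_n)|^p\le Ck .
\]
Hence, for $s\ge1$ and $k=s^{N/(N+1)}$,
\[
|\{|\nabla v_n|>s\}|\le|\{|v_n|\ge k\}|+Cks^{-p}\le Cs^{-m_c}.
\]
Thus $\{v_n\}$ is bounded in $L^q(0,T;W_0^{1,q}(\Omega))$ for $1\le q<m_c$, and $\{b_n\}$ is bounded in $L^r(Q)^N$ for some $r>1$.

Let $U\Subset\Omega$ be a ball, and mollify $v_n$ in $x$ at a small scale $\varepsilon$. By \eqref{dist}, the resulting sequence is bounded in $BV(U\times(0,T))$ for fixed $\varepsilon$. It lies within $C\varepsilon$ of $v_n$ in $L^1(U\times(0,T))$. So $\{v_n\}$ is relatively compact in $L^1(U\times(0,T))$, and hence in $L^1(Q)$ by equi-integrability. With the bounds above, this gives (i) and \eqref{R0}.

Finally, by the theorems of Dunford--Pettis and Egorov, weak convergence in $L^1$ is preserved under multiplication by a uniformly bounded, a.e.\ convergent sequence. For $\theta\in\Lambda_c$, the sequence $\{\theta(v_n)b_n\}$ is bounded in $L^{p'}(Q)^N$ by \eqref{B} and \eqref{energy}. This gives (ii) and (iii).
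\end{proof}

\section{The convergence theorem}\label{cv}

We fix $v$ and $b$ as in Proposition \ref{comp} and put $u=v+h$. Note that $b\cdot\nabla T_k(v)=H_k(v)b\cdot\nabla T_k(v)$ is integrable.

Take any sequence of levels $m\ge1$ tending to infinity; in this section $m$ runs through it. By \eqref{B} and \eqref{energy}, the functions
\[
\sigma_{m,n}^\pm=\frac1m|e_n|\,\chi_{\{m\le\pm v_n<2m\}}
\]
are bounded in $L^1(Q)$, uniformly in $m$ and $n$. We make a diagonal extraction in $n$, and then an extraction in $m$, so that the following limits exist weakly-$*$ in $C(\ov Q)'$ for all integers $k\geq1$:
\[
D_k=\lim_{n\to\infty}\big(b_n\cdot\nabla T_k(v_n)-b\cdot\nabla T_k(v)\big),\qquad
\sigma_m^\pm=\lim_{n\to\infty}\sigma_{m,n}^\pm,\qquad\sigma^\pm=\lim_{m\to\infty}\sigma_m^\pm .
\]
Let $E$ be a Borel set of zero capacity carrying $\mu_s$. We split it into disjoint Borel sets $E^+$ and $E^-$ carrying $\mu_s^+$ and $\mu_s^-$.

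\begin{proof}[Proof of Theorem \ref{sta}]
Lemmas \ref{near} and \ref{far} below establish the two inequalities
\begin{align}
D_k(K)&\le4k\min\{\mu_s^+(K),\mu_s^-(K)\}&&\text{for compact $K\subset Q$ of zero capacity},\label{N}\\
D_k&\le4k|\mu_s|&&\text{as measures on }\ov Q.\label{F}
\end{align}
By \eqref{N} and regularity, $D_k(E^+)\le0$ and $D_k(E^-)\le0$. By \eqref{F}, $D_k(\ov Q\setminus E)\le0$. Therefore
\begin{equation}\label{key}
D_k(\ov Q)\le0 .
\end{equation}

We now use the monotonicity argument of \cite{LeLi}. Put $\xi_n=\nabla T_k(v_n)$, $\xi=\nabla T_k(v)$ and
\[
\delta_n=(B_n(\xi_n)-B_n(\xi))\cdot(\xi_n-\xi)=b_n\cdot\xi_n-B_n(\xi_n)\cdot\xi-B_n(\xi)\cdot(\xi_n-\xi)\ge0 .
\]
The integral of the last term tends to $0$, since $B_n(\xi)\to B(\xi)$ in $L^{p'}$ and $\xi_n\rightharpoonup\xi$ in $L^p$. For the middle term, $B_n(\xi_n)-H_k(v_n)b_n$ is bounded in $L^{p'}$ and vanishes on $\{|v_n|<k\}$, while $\xi\chi_{\{|v_n|\ge k\}}\to0$ in $L^p$. So $\int_QB_n(\xi_n)\cdot\xi\to\int_Qb\cdot\xi$ by Proposition \ref{comp}(ii). Consequently $\int_Q\delta_n\to D_k(\ov Q)$. By \eqref{key}, $\delta_n\to0$ in $L^1(Q)$, and a.e.\ after an extraction.

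By \eqref{B} and Young's inequality,
\[
|\xi_n|^p\le C(\delta_n+|\xi|^p+\Gamma).
\]
So at almost every point $\{\xi_n\}$ is bounded. Any cluster value $\xi^*$ satisfies $(B(\xi^*)-B(\xi))\cdot(\xi^*-\xi)=0$, and equals $\xi$ by \eqref{A2}. Thus $\xi_n\to\xi$ a.e., and in $L^p$ by Vitali's theorem.

A diagonal extraction gives (i), and (ii) for integer $k$. Truncation is continuous on $X$ and $T_k=T_k\circ T_{k'}$ for $k'\ge k$, so (ii) holds for all $k>0$. If $|h_n|\le M$, then $T_k(u_n)=T_k(T_{k+M}(v_n)+h_n)$, which gives (iii). Lemma \ref{concl} below shows that $u$ is a renormalized solution.
\end{proof}

Both inequalities use the following bound on the energy at high levels.

\begin{lemma}\label{tail}
We have $0\le\sigma^\pm\le\mu_s^\pm$.
\end{lemma}

\begin{proof}
Let $0\le\phi\in C^1(\ov Q)$. Apply \eqref{ineq} to $\theta_m(r)=\pm(1-H_m(r))\chi_{\{\pm r>0\}}$, use $|e_n|\le e_n+2\Gamma$, and let $n\to\infty$:
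\[
\int\phi\,d\sigma_m^\pm\le\int\phi\,d\mu_s^\pm-L(\theta_m,\phi)+\frac2m\int_Q\phi\,\Gamma .
\]
Since $u_0,v,b,f$ are integrable, $L(\theta_m,\phi)\to0$ as $m\to\infty$ by dominated convergence.
\end{proof}

We first consider the sets of zero capacity.

\begin{lemma}\label{near}
The measure $D_k$ satisfies \eqref{N}.
\end{lemma}

\begin{proof}
Let $\psi_j$ be given by Lemma \ref{cut}, let $m\ge k$, and take $\theta=(T_k-k)H_m\in\Lambda_c$. Then
\[
-2k\le\theta\le0,\qquad\theta'=\chi_{(-k,k)}-\frac{2k}m\chi_{(-2m,-m)} .
\]
By \eqref{eq} and Lemma \ref{pos}, $R_n(\theta,\psi_j)\le2k\int\psi_j\,d\eta_n$. Letting $n\to\infty$, we get
\[
L(\theta,\psi_j)+\int_Q\psi_j\,b\cdot\nabla T_k(v)+\int\psi_j\,dD_k\le2k\int\psi_j\,d(\mu_s^-+\sigma_m^-).
\]
As $j\to\infty$ the first two terms tend to $0$, because $\ov\theta(v)\in X\cap L^\infty(Q)$ and $\theta(v)b\in L^{p'}(Q)^N$. Since $\psi_j\to\chi_K$ everywhere,
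\[
D_k(K)\le2k\big(\mu_s^-(K)+\sigma_m^-(K)\big).
\]
As $K$ is compact, $\limsup_m\sigma_m^-(K)\le\sigma^-(K)\le\mu_s^-(K)$. So $D_k(K)\le4k\mu_s^-(K)$.

For $\theta=(T_k+k)H_m$ we have $0\le\theta\le2k$ and $\theta'=\chi_{(-k,k)}-\frac{2k}m\chi_{(m,2m)}$. The same computation, with $\rho_n$ and $\sigma_m^+$, gives $D_k(K)\le4k\mu_s^+(K)$.
\end{proof}

We turn to the bound on the whole of $\ov Q$.

\begin{lemma}\label{far}
The measure $D_k$ satisfies \eqref{F}.
\end{lemma}

\begin{proof}
Let $m\ge k$, let $y=y_\nu$ be as in \eqref{landes}, and put $w_n=T_k(v_n)-y$ and $w=T_k(v)-y$. Then $|w_n|\le2k$. For $r\in\R$ and $|s|\le k$, define
\[
\Phi(r,s)=\int_s^rH_m(\ell)(T_k(\ell)-s)\,d\ell=\ov{H_mT_k}(r)-s\ov{H_m}(r)+\frac{s^2}2 .
\]
The function $\Phi$ is Lipschitz and nonnegative, and $\Phi(r,T_k(r))=0$.

Let $0\le\phi\in C^1(\ov Q)$, at first with $\phi(T)=0$. By \eqref{eq} and Lemma \ref{pos},
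\[
R_n(H_mT_k,\phi)-R_n(H_m,\phi y)=\langle\rho_{n,0}-\eta_{n,0},\phi H_m(v_n)w_n\rangle\le2k\int\phi\,d(\rho_n+\eta_n).
\]
We expand the left-hand side and subtract from it $\frac12\int_\Omega\phi(0)y(0)^2+\frac12\int_Q(\phi y^2)_t$, which is zero. Since $|w_nH_m'(v_n)e_n|\le2k(\sigma_{m,n}^++\sigma_{m,n}^-)$, we obtain
\begin{equation}\label{main}
\begin{split}
&-\int_\Omega\phi(0)\Phi(u_{0,n},y(0))-\int_Q\phi_t\,\Phi(v_n,y)+\int_Q\phi\,y_t\,(\ov{H_m}(v_n)-y)\\
&\qquad+\int_QH_m(v_n)\big(b_n\cdot\nabla(\phi w_n)-f_n\phi w_n\big)\\
&\qquad\le2k\int\phi\,d(\rho_n+\eta_n)+2k\int_Q\phi\,(\sigma_{m,n}^++\sigma_{m,n}^-).
\end{split}
\end{equation}
Because $\Phi\ge0$, the condition $\phi(T)=0$ can be removed exactly as in Lemma \ref{mono}.

Let $n\to\infty$ in \eqref{main}. The third term tends to
\[
\nu\int_Q\phi\,(T_k(v)-y)(\ov{H_m}(v)-y)\ge0 .
\]
Indeed the two factors in parentheses coincide where $|v|\le k$, and both have the sign of $v$ elsewhere. The fourth term contains $\int_Q\phi\,b_n\cdot\nabla T_k(v_n)$, whose limit is given by the definition of $D_k$. Everything else on the left converges by Proposition \ref{comp} and the weak convergence of $f_n$. Hence
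\begin{multline*}
\int\phi\,dD_k-\int_\Omega\phi(0)\Phi(u_0,y(0))-\int_Q\phi_t\,\Phi(v,y)+\int_QH_m(v)\big(b\cdot\nabla(\phi w)-f\phi w\big)\\
\le2k\int\phi\,d(|\mu_s|+\sigma_m^++\sigma_m^-).
\end{multline*}
As $\nu\to\infty$, all terms on the left except the first tend to $0$, by \eqref{landes} and because $H_m(v)b\in L^{p'}(Q)^N$. Thus $D_k\le2k(|\mu_s|+\sigma_m^++\sigma_m^-)$. Let $m\to\infty$ and apply Lemma \ref{tail}.
\end{proof}

Assertions (i)--(iii) of Theorem \ref{sta} are now proved. It remains to identify the limit.

\begin{lemma}\label{concl}
The function $v=u-h$ satisfies \eqref{R1} and \eqref{R2}.
\end{lemma}

\begin{proof}
Since the gradients converge a.e., $b=B(\nabla v)=A(x,t,\nabla u)-g$.

\medskip
\textit{Proof of \eqref{R1}.} Let $\theta\in\Lambda_c$, with support in $(-k,k)$, and let $\varphi\in Y$ with $\varphi(T)=0$. We must show that
\[
R(\theta,\varphi):=L(\theta,\varphi)+\int_Q\varphi\,b\cdot\nabla\theta(v)
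\]
is zero. In the product $b_n\cdot\nabla\theta(v_n)=B_n(\nabla T_k(v_n))\cdot\nabla\theta(v_n)$, the first factor on the right converges strongly in $L^{p'}$ and the second weakly in $L^p$. So $R_n\to R$ on $\Lambda_c\times Y$.

Let $K\subset E$ be compact, with cut-off functions $\psi_j$ from Lemma \ref{cut}. By \eqref{eq} and Lemma \ref{pos}, we get in the limit $n\to\infty$
\[
|R(\theta,(1-\psi_j)\varphi)|\le\|\theta\|_\infty\|\varphi\|_\infty\int(1-\psi_j)\,d|\mu_s| .
\]
On the other hand $R(\theta,\psi_j\varphi)\to0$ as $j\to\infty$. Indeed $\psi_j\varphi$ and $\psi_j\ov\theta(v)$ are uniformly bounded and tend to $0$ in $X$ and a.e., and
\[
\langle(\psi_j\varphi)_t,\ov\theta(v)\rangle=\langle\varphi_t,\psi_j\ov\theta(v)\rangle+\langle(\psi_j)_t,\varphi\ov\theta(v)\rangle\to0 .
\]
Therefore $|R(\theta,\varphi)|\le\|\theta\|_\infty\|\varphi\|_\infty|\mu_s|(E\setminus K)$, which can be made arbitrarily small.

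\medskip
\textit{Proof of \eqref{R2}.} Put $e=b\cdot\nabla v$. We know that $e_n\to e$ a.e., that $e=0$ a.e.\ on each level set of $v$, and that $\{e_n\chi_{\{|v_n|<2m\}}\}_n$ is equi-integrable. So $\sigma_m^\pm$ has density $\frac1m|e|\chi_{\{m\le\pm v<2m\}}$. As $0\le|e|-e\le2\Gamma$,
\begin{equation}\label{lim}
\frac1m\,e\,\chi_{\{m\le\pm v<2m\}}\to\sigma^\pm\qquad\text{weakly-$*$ in }C(\ov Q)' .
\end{equation}
For $\varphi\in C_c^\infty(Q)$, let $m\to\infty$ in $R(H_m,\varphi)=0$. Let also $n\to\infty$ in \eqref{dist}. The two results are
\[
\sigma^+-\sigma^-=v_t-\dv b-f=\mu_s^+-\mu_s^-\qquad\text{in }\mathcal D'(Q).
\]
By Lemma \ref{tail}, the measures $\mu_s^+-\sigma^+$ and $\mu_s^--\sigma^-$ are carried by the disjoint subsets $E^+$ and $E^-$ of $Q$. Being equal, they vanish, and so $\sigma^\pm=\mu_s^\pm$.

The bound \eqref{energy} passes to $v$. Hence \eqref{lim} and Remark \ref{rem} give \eqref{R2} along our sequence of levels. That sequence was extracted from an arbitrary one after $v$ had been fixed, so \eqref{R2} holds for the full limit.
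\end{proof}

\section{The truncations of $u_n$}\label{cex}

The example uses a Riesz product, a classical construction in Fourier analysis \cite[Chapter V]{Zy}. Its mass is of order $1/n$, and it oscillates at $n$ widely separated frequencies, which the heat flow damps one after another. At each stage $h_n$ removes the slower oscillations, at little cost in $X$. The remaining oscillation then contributes an amount of order $1/n$ to the energy of $T_k(u_n)$.

\begin{proof}[Proof of Proposition \ref{ex}]
\textit{Step 1. Construction.} Fix $n\ge1$, a ball $U_n\Subset\Omega$ with $|U_n|\le n^{-2}$, and $0\le P_0\in C_c^\infty(U_n)$ with $\int_\Omega P_0=1/n$. Put $M=2^n\|P_0\|_{L^2}+1$. Multiplying $e^{-s}$ by a cut-off function, we find $\gamma\in C_c^\infty(0,\infty)$ such that
\[
0\le\gamma(s)\le e^{-s},\qquad\int_0^\infty|\gamma'|\le3,\qquad\|\gamma-e^{-s}\|_{L^2(0,\infty)}\le\frac1{n^2M}.
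\]
For $j=1,\dots,n$, define
\[
d_j=P_{j-1}\cos(\lambda_jx_1),\qquad P_j=P_{j-1}+d_j ,
\]
so that $0\le P_j\le2^jP_0$. We choose $\lambda_1<\dots<\lambda_n$ successively, so large that the functions $t\mapsto\gamma(\lambda_j^2t)$ have disjoint supports in $(0,T)$, and
\[
\frac1{2n}<\int_\Omega P_j<\frac2n,\qquad\frac1{4n}\le\|d_j\|_{L^1}\le\frac2n,\qquad\|\nabla d_j\|_{L^2}\le M\lambda_j,\qquad\|d_j+\lambda_j^{-2}\Delta d_j\|_{L^1}\le\frac1{n^2}.
\]
This is possible because, when $P_{j-1}$ is fixed and $\lambda_j\to\infty$, we have $\Delta d_j+\lambda_j^2d_j=O(\lambda_j)$, $\int_\Omega d_j\to0$, and
\[
\int_\Omega P_{j-1}\ge\int_\Omega|d_j|\ge\int_\Omega P_{j-1}\cos^2(\lambda_jx_1)\to\frac12\int_\Omega P_{j-1}.
\]
Set
\[
u_n=\sum_{j=1}^n\gamma(\lambda_j^2t)\,d_j,\qquad V=\sum_{j=1}^ne^{-\lambda_j^2t}d_j,\qquad\mu_n=(u_n)_t-\Delta u_n .
\]

\textit{Step 2. The data.} Integrating term by term with $s=\lambda_j^2t$, we get
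\[
\|\mu_n\|_{L^1(Q)}\le\sum_{j=1}^n\big(4\|d_j\|_{L^1}+n^{-2}\big)\le9,\qquad\|V_t-\Delta V\|_{L^1(Q)}\le\frac1n,\qquad\|u_n-V\|_X\le\frac1n .
\]
With $a_j=e^{-\lambda_j^2t}$ and $a_{n+1}=0$, summation by parts gives $V=\sum_{j=1}^n(a_j-a_{j+1})P_j-a_1P_0$. Since $a_j$ decreases with $j$, we have $\|V(t)\|_{L^1(\Omega)}\le3/n$ for all $t$.

Choose $\tau\in C_c^\infty(0,T)$ with $0\le\tau\le1$, $\int_0^T|\tau'|\le2$ and $\|(1-\tau)V\|_X\le1/n$. Put
\[
v_n=\tau V,\qquad f_n=(v_n)_t-\Delta v_n,\qquad h_n=u_n-v_n,\qquad g_n=\nabla h_n .
\]
Then $\mu_n=f_n-\dv g_n+(h_n)_t$, with $\|f_n\|_{L^1(Q)}\le7/n$ and $\|g_n\|_{L^2(Q)}=\|h_n\|_X\le2/n$. All these functions are smooth with compact support in $Q$. So $u_n$ is a renormalized solution with data $(\mu_n,0)$, relative to $(f_n,g_n,h_n)$. Since $\sum_n|U_n|<\infty$, we have $u_n\to0$ a.e.

\medskip
\textit{Step 3. The energy.} For $d\in\R$ and $0\le\gamma\le1$, we have $T_k(\gamma d)\,d\ge\gamma\,T_k(d)\,d\ge\gamma(k|d|-k^2)$. The terms of $u_n$ have disjoint supports in time, so
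\begin{align*}
\int_Q|\nabla T_k(u_n)|^2=-\int_QT_k(u_n)\Delta u_n
&=\sum_{j=1}^n\int_0^\infty\gamma(s)\int_{U_n}T_k(\gamma(s)d_j)\,(-\lambda_j^{-2}\Delta d_j)\,dx\,ds\\
&\ge\|\gamma\|_{L^2}^2\sum_{j=1}^n\big(k\|d_j\|_{L^1}-k^2|U_n|\big)-\frac kn\\
&\ge\|\gamma\|_{L^2}^2\Big(\frac k4-\frac{k^2}n\Big)-\frac kn .
\end{align*}
As $n\to\infty$, $\|\gamma\|_{L^2}^2\to1/2$, and the last expression tends to $k/8$.
\end{proof}

\end{document}
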